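\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[unicode]{hyperref}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label={\upshape(\arabic*)}, nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatemain}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\Del}{\mathbf{\Delta}^1_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FHN}{\mathcal{F}_{\mathrm{HN}}}
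\newcommand{\FHM}{\mathcal{F}_{\mathrm{HM}}}

\title[Closed Haar null sets are $\Sig$-complete]{The family of closed Haar null sets in a Banach space is $\Sig$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed subset $F$ of an abelian Polish group $G$ is \emph{Haar null}, in the sense of Christensen, if some Borel probability measure vanishes on all translates of $F$. These sets form a $\Sig$ subset of the Effros Borel space of $G$. In answer to a question of Kechris, Solecki proved in 2001 that this family is Borel only when $G$ is locally compact, which left the problem of finding its exact complexity. We solve this problem for Banach spaces: in every infinite-dimensional separable Banach space the family is $\Sig$-complete. Thus the bound given by the definition cannot be improved. We also show that the theorem extends neither to $\mathbb{Z}^\omega$ nor to Haar meager sets, since the corresponding families are $\Del$.
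\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Christensen \cite{Ch} defined Haar null sets in 1972 as a substitute for sets of measure zero in groups that carry no Haar measure. Hunt, Sauer and Yorke \cite{HSY} rediscovered them under the name of shy sets, and they have become a standard tool of analysis in Banach spaces. The survey \cite{EN} gives an account of the theory.

\begin{definition}
Let $(G,+)$ be an abelian Polish group. A Borel set $B\subseteq G$ is \emph{Haar null} if some Borel probability measure $\mu$ on $G$ satisfies $\mu(B+g)=0$ for all $g\in G$. Such a $\mu$ is a \emph{witness measure} for $B$. Subsets of Borel Haar null sets are also called Haar null.
\end{definition}

In a locally compact group one measure is a witness for all Haar null sets. In general the witness depends on the set, and one would like a criterion that avoids searching through all measures. Descriptive set theory makes this wish precise. Let $\cF(G)$ be the Effros Borel space of the closed subsets of $G$, and put
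\[\FHN(G)=\{F\in\cF(G) : F\text{ is Haar null}\}.\]
The definition has the form ``there is $\mu$ such that for all $g$ a Borel condition holds'', so $\FHN(G)$ is $\Sig$.

\begin{definition}
A $\Sig$ subset $P$ of a standard Borel space $E$ is \emph{$\Sig$-complete} if every $\Sig$ subset of $2^\omega$ is the preimage of $P$ under a Borel map $2^\omega\to E$.
\end{definition}

\begin{remark}
A $\Sig$-complete set is not $\mathbf{\Pi}^1_2$, because the projective classes are distinct and closed under Borel preimages (see \cite[Section 37]{Ke}).
\end{remark}

Kechris asked whether the closed Haar null sets form a Borel family. The answer was given in \cite{So2}, in fact for all Polish groups with an invariant metric:

\begin{theorem}[Solecki]
For an abelian Polish group $G$, the family $\FHN(G)$ is Borel if and only if $G$ is locally compact.
\end{theorem}

This leaves the following problem. (For background on the complexity of families of small sets, see the survey \cite{MZ}.)

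\begin{question}\label{que}
What is the exact complexity of $\FHN(G)$ when $G$ is not locally compact? In particular, can the upper bound $\Sig$ be improved?
\end{question}

Solecki's method is to compare Haar null sets with non-dominating subsets of $\omega^\omega$. On that side the complexity is understood. Call $D\subseteq\omega^\omega$ \emph{cofinal} if every element of $\omega^\omega$ lies coordinatewise below an element of $D$. The main result of \cite{SR} is:

\begin{theorem}[Saint Raymond]\label{sr}
The trees on $\omega$ whose set of branches is not cofinal form a complete $\mathbf{\Sigma}^1_1$-inductive set. In particular this set is $\Del$, and it is neither analytic nor coanalytic.
\end{theorem}

One might therefore expect $\FHN(G)$ to be $\Del$ as well. To our knowledge, no lower bound beyond $\Del$ was known for any group, and Question~\ref{que} was open for every infinite-dimensional separable Banach space. We answer it for all these spaces:

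\begin{theorem}\label{main}
Let $G$ be an infinite-dimensional separable Banach space or, more generally, an abelian Polish group with a closed subgroup that admits a continuous homomorphism onto such a space. Then $\FHN(G)$ is $\Sig$-complete.
\end{theorem}

The general form covers, for instance, $C(\mathbb{R})$ and the spaces $L^p[0,1]$ with $0\le p<1$. In Theorem~\ref{sharp} we check that $\FHN(\mathbb{Z}^\omega)$ is $\Del$, so the answer to Question~\ref{que} depends on the group. We do not classify all abelian Polish groups. The same theorem shows that the closed Haar meager sets always form a $\Del$ family.

Our reduction is built on the idea with which Elekes, Nagy, Po\'or and Vidny\'anszky separated Haar meager sets from strongly Haar meager sets. The following is part of \cite[Theorem 3.1]{ENPV}; it has precursors in \cite{So1,So2,EV}.

\begin{theorem}[Elekes--Nagy--Po\'or--Vidny\'anszky]\label{enpv}
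One can assign a translation $t(K)$ continuously to each nonempty compact set $K\subseteq\mathbb{Z}^\omega$ so that the union of the sets $K+t(K)$ is closed and no translate of $\{0,1\}^\omega$ meets two of them.
\end{theorem}

A set assembled in this way can contain a separate piece for each potential witness that it has to defeat, while a witness living on a prescribed compact set sees only one piece at a time. We combine this with a new ingredient, Theorem~\ref{coding}. It provides a measure $\mu_x$ on the Banach space for each $x\in2^\omega$, such that $x$ can be recovered, up to countably many guesses, from almost every point of any translate of $\mu_x$. The quantifier ``there is a witness measure'' can then imitate the quantifier ``there is a real''.

\section{Preliminaries}

Our reference for descriptive set theory is \cite{Ke}. Banach spaces are over the reals; a complex space is regarded as a real one. On an abelian Polish group we fix a compatible invariant metric $d$, which is necessarily complete \cite[Corollary 1.2.2]{BK}. The open ball of radius $r$ around $0$ is denoted by $B(r)$.

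For a sequence $s$ we write $s_n$ for its entry with index $n\ge0$, $|s|$ for its length and $s\res n$ for its initial segment of length $n$. If $s$ is finite, then $s\cat\ell$ is $s$ followed by $\ell$, and $[s]$ is the set of infinite sequences extending $s$. The sections of a set $Z$ in a product are $Z_a=\{y:(a,y)\in Z\}$. The next fact is immediate from the definitions.

\begin{fact}\label{trees}
Let $Z\subseteq2^\omega\times\omega^\omega$ be closed, and for $a\in2^\omega$ put
\[T_a=\{s\in\omega^{<\omega} : Z\cap([a\res|s|]\times[s])\ne\emptyset\}.\]
Then $T_a$ is a tree whose set of branches is $Z_a$, and $\{a:s\in T_a\}$ is clopen for each $s$.
\end{fact}

For a Polish space $Y$, the nonempty compact subsets of $Y$ form a Polish space $\cK(Y)$ under the Hausdorff metric. The Borel structure of $\cF(Y)$ is generated by the sets $\{F:F\cap U\neq\emptyset\}$ with $U$ open. The relations $z\in F$ and $F\subseteq F'$ are Borel. Hence \cite[Theorem 17.25]{Ke} gives:

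\begin{fact}\label{upper}
For an abelian Polish group $G$, the number $\mu(F+g)$ is a Borel function of the probability measure $\mu$, the set $F\in\cF(G)$ and the point $g\in G$ jointly. Consequently $\FHN(G)$ is $\Sig$.
\end{fact}

The geometry of Banach spaces enters only through the following consequence of Dvoretzky's theorem \cite{Dv}.

\begin{lemma}\label{dvo}
Let $X$ be an infinite-dimensional Banach space and $I$ a nonempty finite set. There are $e_i\in X$ and $f_i\in X^*$ $(i\in I)$ such that
\begin{parts}
\item $\|e_i\|\le3$, $f_i(e_i)=1$, and $f_j(e_i)=0$ for $j\ne i$,
\item $\sum_{i\in I}f_i(z)^2\le\|z\|^2$ for all $z\in X$; in particular $\|f_i\|\le1$.
\end{parts}
\end{lemma}

\begin{proof}
By Dvoretzky's theorem, $X^*$ has a subspace that is $2$-isomorphic to the Euclidean space $\mathbb{R}^I$. So we can choose the $f_i$ with
\[\tfrac12\|c\|_2\le\Big\|\sum_{i\in I}c_if_i\Big\|\le\|c\|_2\qquad\text{for all }c\in\mathbb{R}^I.\]
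The upper estimate with $c_i=f_i(z)$ gives (2). By the lower estimate, the distance of $f_i$ from the span of the other $f_j$ is at least $1/2$. By the Hahn--Banach theorem, this distance is the norm of the restriction of $f_i$ to $\bigcap_{j\ne i}\ker f_j$. That subspace therefore contains a vector $e_i$ as in (1).
\end{proof}

\section{Translating a family of compact sets apart}

We need Theorem~\ref{enpv} in other groups and for other parameter spaces. Its proof in \cite{ENPV} uses the coordinates of $\mathbb{Z}^\omega$. In their place we use separated sets at a sequence of scales, as Solecki \cite{So1,So2} and Elekes and Vidny\'anszky \cite[Section 3.2]{EV} do.

\begin{theorem}\label{apart}
Let $G$ be a non-locally compact abelian Polish group and $C\subseteq G$ a compact set with $0\in C$. Let $Y$ be a zero-dimensional Polish space and $K:Y\to\cK(G)$ a continuous map. Then there is a continuous map $t:Y\to G$ such that
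\begin{parts}
\item each translate of $C$ meets $K(y)+t(y)$ for at most one $y\in Y$,
\item $\bigcup_{y\in Y'}(K(y)+t(y))$ is closed whenever $Y'\subseteq Y$ is closed.
\end{parts}
\end{theorem}

\begin{proof}
Since $d$ is complete and $G$ is not locally compact, no ball is totally bounded. Starting from $r_0=1$, we can thus choose numbers $r_n>0$ and infinite sets $E_n\subseteq B(r_n)$ such that distinct points of $E_n$ have distance at least $14r_{n+1}$. Then $r_{n+1}<r_n/7$, and so
\begin{equation}\label{tail}
\sum_{i>n}r_i<2r_{n+1}.
\end{equation}

\begin{claim}\label{finite}
Let $n\in\omega$ and let $R_0,R_1,\ldots$ be a finite or infinite sequence of nonempty finite subsets of $G$. There are $u_i\in E_n$ such that $d(R_i+u_i,R_j+u_j)\ge7r_{n+1}$ whenever $i\neq j$.
\end{claim}

\begin{proof}
We choose the $u_i$ in turn. The point $u_i$ has to avoid the open balls of radius $7r_{n+1}$ centered at the finitely many points of $\bigcup_{j<i}(R_j+u_j-R_i)$. Each of these balls contains at most one point of the infinite set $E_n$.
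\end{proof}

Fix a complete metric on $Y$. The map $y\mapsto K(y)-C$ is continuous, so as $Q$ runs through the finite subsets of $G$, the sets $\{y:K(y)-C\subseteq Q+B(r_{n+1})\}$ form an open cover of $Y$. As $Y$ is zero-dimensional, there are countable partitions $\cU_n$ of $Y$ into nonempty clopen sets of diameter at most $2^{-n}$, each refining the previous one, and finite sets $Q_{n,U}$ such that
\[K(y)-C\subseteq Q_{n,U}+B(r_{n+1})\qquad\text{whenever }y\in U\in\cU_n.\]

We define by recursion maps $t_n:Y\to E_n$ that are constant on the members of $\cU_n$. If $t_0,\ldots,t_{n-1}$ are given, they are constant on each $U\in\cU_n$. By Claim~\ref{finite} we can choose the values $t_n(U)$ so that the sets
\[Q_{n,U}+t_0(U)+\dots+t_n(U)\qquad(U\in\cU_n)\]
have mutual distances at least $7r_{n+1}$. The series $t=\sum_nt_n$ converges uniformly, so $t$ is continuous.

By \eqref{tail}, if $y\in U\in\cU_n$, then every point of $K(y)+t(y)-C$ is within $3r_{n+1}$ of the finite set just displayed. Hence, if $y$ and $y'$ lie in different members of $\cU_n$, then
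\begin{equation}\label{sep}
d\big(K(y)+t(y)-C,\ K(y')+t(y')-C\big)\ge r_{n+1}.
\end{equation}
In particular the sets $K(y)+t(y)-C$ are pairwise disjoint. This proves (1), since $C+g$ meets $K(y)+t(y)$ exactly when $g\in K(y)+t(y)-C$.

For (2), let $y_m\in Y'$ and $z_m\in K(y_m)+t(y_m)$, and suppose that $z_m\to z$. As $0\in C$, inequality \eqref{sep} shows that for each $n$ all but finitely many $y_m$ lie in one member of $\cU_n$. So $(y_m)$ is a Cauchy sequence, and it converges to some $y\in Y'$. The continuity of $K$ and $t$ now gives $z-t(y)\in K(y)$.
\end{proof}

\section{Construction of the witness measures}

In this section we build measures that carry a message which no translation can erase. The precise property is the following.

\begin{definition}\label{system}
A \emph{decoding system} in an abelian Polish group $G$ consists of a compact set $C\subseteq G$, atomless Borel probability measures $\mu_x$ $(x\in2^\omega)$ concentrated on $C$, and a countable family $\mathcal{D}$ of Borel maps $G\to2^\omega$, such that for each $x\in2^\omega$ the measure $\mu_x$ is a witness for the Borel set
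\[N_x=\{z\in G:\varphi(z)\ne x\text{ for all }\varphi\in\mathcal{D}\}.\]
\end{definition}

In other words, for every $x$, every $g\in G$ and $\mu_x$-almost every $c$, some $\varphi\in\mathcal{D}$ has $\varphi(g+c)=x$.

\begin{theorem}\label{coding}
Every infinite-dimensional separable Banach space $X$ has a decoding system in which $C$ is homeomorphic to $2^\omega$.
\end{theorem}

Informally, we write $x$ along a random branch of a tree and mark each node of the branch by a small vector. A translation $g$ can delete marks and create false ones, but by Lemma~\ref{dvo} it can do so only at a small fraction of the nodes of a high level. The branch is chosen independently of $g$, so it eventually keeps away from the damage, and from then on it can be followed step by step. The principle that randomness hidden from an adversary turns a short list of candidates into a unique answer is familiar from coding theory; see e.g.\ \cite{La}.

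\begin{proof}
Consider the finite alphabet
\[\Omega=\{0,1\}\times\{1,2,\ldots,512\}\]
with a fixed linear order. For each $n\ge1$ apply Lemma~\ref{dvo} with $I=\Omega^n$ to get $e_s$ and $f_s$ $(s\in\Omega^n)$. We need no relation between the systems chosen for different $n$. Put $\delta_n=16^{-n}$, and for $s\in\Omega^{<\omega}$ and $\sigma\in\Omega^\omega$ let
\[\Phi(s)=\sum_{n=1}^{|s|}\delta_ne_{s\res n},\qquad\Phi(\sigma)=\sum_{n=1}^{\infty}\delta_ne_{\sigma\res n}.\]
The map $\Phi$ is continuous on $\Omega^\omega$, so $C=\Phi(\Omega^\omega)$ is compact.

Let $\xi_0,\xi_1,\ldots$ be independent and uniformly distributed on $\{1,\ldots,512\}$. For $x\in2^\omega$ let $\lambda_x$ be the distribution of the sequence $((x_n,\xi_n))_{n\in\omega}\in\Omega^\omega$, and let $\mu_x$ be the image of $\lambda_x$ under $\Phi$. Observe that
\begin{equation}\label{cyl}
\lambda_x([s])\le512^{-n}\qquad\text{for all }s\in\Omega^n.
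\end{equation}

Next we define the decoders. For $z\in X$ and $s\in\Omega^{<\omega}$, let $\operatorname{next}(z,s)$ be the first letter $\ell\in\Omega$ at which
\[f_{s\cat\ell}(z-\Phi(s))\]
attains its maximum. Let $\tau_s(z)$ be the unique $\tau\in[s]$ that satisfies $\tau_n=\operatorname{next}(z,\tau\res n)$ for all $n\ge|s|$, and let $\varphi_s(z)\in2^\omega$ be the sequence of the first components of its letters. Each map $\operatorname{next}(\cdot,s)$ is Borel, hence so is each $\varphi_s$. We put $\mathcal{D}=\{\varphi_s:s\in\Omega^{<\omega}\}$.

For $g\in X$, call a sequence $s\in\Omega^n$ \emph{$g$-clean} if
\[|f_{s\cat\ell}(g)|<\delta_{n+1}/4\qquad\text{for all }\ell\in\Omega.\]

\begin{claim}\label{step}
If $\sigma\in\Omega^\omega$ and $\sigma\res n$ is $g$-clean, then $\operatorname{next}(g+\Phi(\sigma),\sigma\res n)=\sigma_n$.
\end{claim}

\begin{proof}
Write $s=\sigma\res n$, $z=g+\Phi(\sigma)$ and $\delta=\delta_{n+1}$. Then
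\[z-\Phi(s)=g+\delta e_{s\cat\sigma_n}+w,\qquad\text{where}\quad\|w\|\le3\sum_{m\ge n+2}\delta_m=\frac{\delta}{5}.\]
For every letter $\ell$ we have $|f_{s\cat\ell}(g+w)|<\delta/4+\delta/5<\delta/2$. By part (1) of Lemma~\ref{dvo}, the value $f_{s\cat\ell}(z-\Phi(s))$ is therefore greater than $\delta/2$ for $\ell=\sigma_n$ and less than $\delta/2$ for all other $\ell$.
\end{proof}

\begin{claim}\label{clean}
Let $g\in X$ and $x\in2^\omega$. For $\lambda_x$-almost every $\sigma$, all but finitely many initial segments of $\sigma$ are $g$-clean.
\end{claim}

\begin{proof}
By part (2) of Lemma~\ref{dvo}, the number of $u\in\Omega^{n+1}$ with $|f_u(g)|\ge\delta_{n+1}/4$ is at most
\[16\,\delta_{n+1}^{-2}\|g\|^2=4096\cdot256^n\|g\|^2.\]
Every element of $\Omega^n$ that is not $g$-clean has the form $u\res n$ for such a $u$. So \eqref{cyl} yields
\[\lambda_x(\{\sigma:\sigma\res n\text{ is not $g$-clean}\})\le4096\,\|g\|^2\,2^{-n},\]
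and the Borel--Cantelli lemma applies.
\end{proof}

Fix $g$ and $x$. For $\lambda_x$-almost every $\sigma$ there is an $m$ such that $\sigma\res n$ is $g$-clean for all $n\ge m$. Induction on $n$, using Claim~\ref{step}, gives $\tau_{\sigma\res m}(g+\Phi(\sigma))=\sigma$. Hence $\varphi_{\sigma\res m}(g+\Phi(\sigma))=x$ almost surely, that is, $\mu_x(N_x-g)=0$.

Finally, all sequences are $0$-clean, so $\tau_\emptyset(\Phi(\sigma))=\sigma$ for every $\sigma\in\Omega^\omega$. Thus $\Phi$ is injective on $\Omega^\omega$. It follows that $C$ is homeomorphic to $2^\omega$ and, by \eqref{cyl}, that the measures $\mu_x$ are atomless.
\end{proof}

\begin{corollary}\label{transfer}
Let $G$ be an abelian Polish group, $H\le G$ a closed subgroup and $q$ a continuous homomorphism of $H$ onto an infinite-dimensional separable Banach space $X$. Then $G$ has a decoding system.
\end{corollary}

\begin{proof}
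Take $C$, $\mu_x$ and $\mathcal{D}$ from Theorem~\ref{coding}. The map $q$ is open \cite[Theorem 1.2.6]{BK}, so $c\mapsto q^{-1}(c)$ is a lower semicontinuous map from the zero-dimensional compact space $C$ to the nonempty closed subsets of the Polish space $H$. By Michael's theorem \cite[Theorem 2]{Mi} such a map has a continuous selection. Thus there is a continuous $\iota:C\to H$ with $q(\iota(c))=c$.

By \cite[Theorem 12.17]{Ke} there is a Borel map $v:G\to G$ that is constant on the cosets of $H$ and satisfies $v(g)\in g+H$. Put $\psi(g)=q(g-v(g))$. Then $\psi:G\to X$ is Borel and
\[\psi(g+\iota(c))=\psi(g)+c\qquad\text{for all }g\in G,\ c\in C.\]
So the set $\iota(C)$, the images of the $\mu_x$ under the injection $\iota$, and the maps $\varphi\circ\psi$ $(\varphi\in\mathcal{D})$ form a decoding system in $G$.
\end{proof}

\begin{remark}
In a decoding system each point lies outside $N_x$ for only countably many $x$. So these groups are unions of $\omega_1$ Haar null sets, and each of their subsets of cardinality less than $2^{\aleph_0}$ is contained in some $N_x$. We will not use this. For the different situation in $\mathbb{Z}^\omega$, see \cite{Ba,EP}.
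\end{remark}

\section{Construction of the reduction and proof of the main theorem}

We now put the last two sections together.

\begin{restatemain}
Let $G$ be an infinite-dimensional separable Banach space or, more generally, an abelian Polish group with a closed subgroup that admits a continuous homomorphism onto such a space. Then $\FHN(G)$ is $\Sig$-complete.
\end{restatemain}

\begin{proof}
The group $G$ is not locally compact, because local compactness passes to closed subgroups and to quotients. By Corollary~\ref{transfer} it has a decoding system $C$, $(\mu_x)_{x\in2^\omega}$, $\mathcal{D}$. Enlarging $C$, we assume that $0\in C$.

Let $S\subseteq2^\omega$ be a $\Sig$ set. In view of Fact~\ref{upper}, we have to find a Borel map $a\mapsto F_a$ from $2^\omega$ to $\cF(G)$ such that $F_a$ is Haar null exactly when $a\in S$. We first do this with analytic sets in place of closed ones. Then we cut these sets into compact pieces and translate the pieces apart.

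Choose an analytic set $A\subseteq2^\omega\times2^\omega$ such that
\[a\in S\quad\Leftrightarrow\quad(a,x)\notin A\text{ for some }x\in2^\omega,\]
and let
\[P=\{(a,z)\in2^\omega\times G:(a,\varphi(z))\in A\text{ for all }\varphi\in\mathcal{D}\}.\]
Since $\mathcal{D}$ is a countable family of Borel maps, $P$ is analytic. The definitions give at once:

\begin{fact}\label{sections}
If $a\in S$, then $P_a\subseteq N_x$ for some $x$, namely for any $x$ with $(a,x)\notin A$. If $a\notin S$, then $P_a=G$.
\end{fact}

Write $P$ as the projection of a closed set $W\subseteq2^\omega\times G\times\omega^\omega$. Fix a continuous surjection $\Lambda:\omega^\omega\to\cK(G\times\omega^\omega)$ (see \cite[Theorem 7.9]{Ke}), and let $K(\alpha)$ be the projection of $\Lambda(\alpha)$ to $G$. Then $K:\omega^\omega\to\cK(G)$ is continuous, and the set
\[Z=\{(a,\alpha)\in2^\omega\times\omega^\omega:\{a\}\times\Lambda(\alpha)\subseteq W\}\]
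is closed.

\begin{claim}\label{pieces}
Let $a\in2^\omega$.
\begin{parts}
\item If $\alpha\in Z_a$, then $K(\alpha)\subseteq P_a$.
\item If $P_a=G$, then for every Borel probability measure $\mu$ on $G$ there is $\alpha\in Z_a$ with $\mu(K(\alpha))>0$.
\end{parts}
\end{claim}

\begin{proof}
Part (1) holds because $W$ projects onto $P$. For (2), the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a $\mu$-measurable map $u:G\to\omega^\omega$ with $(a,z,u(z))\in W$ for all $z\in G$. By Lusin's theorem and the tightness of $\mu$, there is a compact set $L$ with $\mu(L)>0$ such that the restriction of $u$ to $L$ is continuous. The graph of this restriction is nonempty and compact, so it equals $\Lambda(\alpha)$ for some $\alpha$. Then $\alpha\in Z_a$ and $K(\alpha)=L$.
\end{proof}

The map $a\mapsto Z_a$ need not be Borel for the Effros structure. We get around this by adding countably many finite pieces. Let
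\[Y=\omega^{<\omega}\cup\omega^\omega,\]
and define the distance of two distinct elements of $Y$ to be $2^{-n}$, where $n$ is the length of their longest common initial segment. This is a complete separable ultrametric, so $Y$ is a zero-dimensional Polish space. The finite sequences are isolated in $Y$.

For $s\in\omega^{<\omega}$ let $K(s)$ be a nonempty finite set within Hausdorff distance $2^{-|s|}$ of $K(s\cat0\cat0\cat\cdots)$. This extends $K$ to a continuous map $Y\to\cK(G)$. Let $t:Y\to G$ be given by Theorem~\ref{apart} for this map and the set $C$.

\begin{definition}
Let $T_a$ be the tree that Fact~\ref{trees} associates with $Z$ and $a$, and put
\[Y_a=T_a\cup Z_a,\qquad F_a=\bigcup_{y\in Y_a}(K(y)+t(y)).\]
\end{definition}

It remains to verify three claims.

\begin{claim}
Each $F_a$ is closed, and the map $a\mapsto F_a$ is Borel.
\end{claim}

\begin{proof}
Since $Z_a$ is the set of branches of the tree $T_a$, the set $Y_a$ is the closure of $T_a$ in $Y$. So $F_a$ is closed by part (2) of Theorem~\ref{apart}.

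Let $U\subseteq G$ be open. By continuity, $V=\{y\in Y:(K(y)+t(y))\cap U\ne\emptyset\}$ is open, and therefore
\[F_a\cap U\neq\emptyset\quad\Leftrightarrow\quad Y_a\cap V\ne\emptyset\quad\Leftrightarrow\quad T_a\cap V\ne\emptyset.\]
By Fact~\ref{trees}, the last condition defines an open set of points $a$.
\end{proof}

\begin{claim}
If $a\in S$, then $F_a$ is Haar null.
\end{claim}

\begin{proof}
Using Fact~\ref{sections}, choose $x$ with $P_a\subseteq N_x$. We show that $\mu_x(F_a+g)=0$ for each $g\in G$. The measure $\mu_x$ is concentrated on $C$, and by part (1) of Theorem~\ref{apart}, $C$ meets $K(y)+t(y)+g$ for at most one $y$. So it suffices to check that
\[\mu_x(K(y)+t(y)+g)=0\qquad\text{for each }y\in Y_a.\]
If $y\in T_a$, this holds because $K(y)$ is finite and $\mu_x$ is atomless. If $y\in Z_a$, then $K(y)\subseteq P_a\subseteq N_x$ by part (1) of Claim~\ref{pieces}, and $\mu_x$ is a witness for $N_x$.
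\end{proof}

\begin{claim}
If $a\notin S$, then $F_a$ is not Haar null.
\end{claim}

\begin{proof}
Let $\mu$ be a Borel probability measure on $G$. By Fact~\ref{sections} and part (2) of Claim~\ref{pieces}, there is $\alpha\in Z_a$ with $\mu(K(\alpha))>0$. As $K(\alpha)\subseteq F_a-t(\alpha)$, the measure $\mu$ is not a witness for $F_a$.
\end{proof}

Hence $S$ is the preimage of $\FHN(G)$ under a Borel map, as required.
\end{proof}

Completeness rules out a definable basis for the closed sets that are not Haar null. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} used $\Sig$-completeness in the same way for Borel graphs.

\begin{corollary}
Let $G$ be as in Theorem~\ref{main}. There is no $\Sig$ family $\mathcal{B}\subseteq\cF(G)\setminus\FHN(G)$ such that every closed set that is not Haar null contains a member of $\mathcal{B}$.
\end{corollary}

\begin{proof}
Otherwise the complement of $\FHN(G)$ would be the $\Sig$ set $\{F:F'\subseteq F\text{ for some }F'\in\mathcal{B}\}$, and $\FHN(G)$ would be $\mathbf{\Pi}^1_2$.
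\end{proof}

We end this section with the limits of Theorem~\ref{main}. Recall from \cite{Da} that a Borel set $B\subseteq G$ is \emph{Haar meager} if there is a continuous map $f$ from a nonempty compact metric space to $G$ for which all the sets $f^{-1}(B+g)$ are meager. Let $\FHM(G)$ be the family of closed Haar meager sets. The next result combines Theorem~\ref{sr} with known tools: part (1) uses product witnesses as in \cite{So2}, and part (2) uses a variant of the description of closed Haar meager sets in \cite{BGJS}.

\begin{theorem}\label{sharp}
The following families are $\Del$, and hence not $\Sig$-complete:
\begin{parts}
\item $\FHN(\mathbb{Z}^\omega)$,
\item $\FHM(G)$, for every abelian Polish group $G$.
\end{parts}
\end{theorem}

\begin{proof}
Both parts rest on the following extension of Theorem~\ref{sr}.

\begin{claim}\label{cofinal}
If $E$ is a standard Borel space and $D\subseteq E\times\omega^\omega$ is analytic, then $\{a\in E:D_a\text{ is not cofinal}\}$ is $\Del$.
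\end{claim}

\begin{proof}
We may assume that $E=2^\omega$. Write $D$ as the projection of a closed set $W\subseteq2^\omega\times\omega^\omega\times\omega^\omega$, and fix $j:\omega\to\omega$ taking every value infinitely often. The set
\[Z=\{(a,\beta):(a,(\beta_{2n})_{n\in\omega},(j(\beta_{2n+1}))_{n\in\omega})\in W\}\]
is closed. The odd entries of an element of $Z_a$ can be made arbitrarily large without leaving $Z_a$, so $Z_a$ is cofinal if and only if $D_a$ is. Now apply Fact~\ref{trees} and Theorem~\ref{sr}.
\end{proof}

(1) For $\alpha\in\omega^\omega$ let $\nu_\alpha$ be the product of the uniform probability measures on the sets $\{0,\ldots,\alpha_n\}$. By Fact~\ref{upper}, the set
\[D=\{(F,\alpha)\in\cF(\mathbb{Z}^\omega)\times\omega^\omega:\nu_\alpha(F+g)>0\text{ for some }g\}\]
is analytic. If $F$ is not Haar null, then $D_F=\omega^\omega$. By Claim~\ref{cofinal}, it remains to show that $D_F$ is not cofinal when $F$ is Haar null.

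Restricting a witness for $F$ to a compact set and normalizing, we get a witness $\mu$ concentrated on a box $Q=\prod_n\{-c_n,\ldots,c_n\}$. Suppose that $\alpha_n\ge2^nc_n$ for all $n$. Let $\nu'$ be the product of the uniform probability measures on the sets $\{-c_n,\ldots,\alpha_n+c_n\}$, and put
\[M=\prod_n\Big(1+\frac{2c_n}{\alpha_n+1}\Big)<\infty.\]
Then $\nu_\alpha(B)\le M\nu'(B-y)$ for all Borel sets $B$ and all $y\in Q$. By Fubini's theorem,
\[\nu_\alpha(F+g)\le M\int\nu'(F+g-y)\,d\mu(y)=M\int\mu(F+g-w)\,d\nu'(w)=0\]
for every $g$. So no element of $D_F$ lies above $(2^nc_n)_{n\in\omega}$.

(2) A closed set $F$ is Haar meager if and only if
\begin{equation}\label{small}
\forall n\ \ \exists L_n\in\cK\big(\overline{B(2^{-n})}\big)\ \ \forall g\in G\quad L_n+g\nsubseteq F.
\end{equation}
Indeed, suppose that $f$ witnesses that $F$ is Haar meager. By the Baire category theorem, no translate of $f(\overline U)$ lies in $F$ if $U$ is nonempty and open, and for small $U$ a translate of this set serves as $L_n$. Conversely, given the sets $L_n$, define $f:\prod_nL_n\to G$ by $f(z)=\sum_nz_n$. This map is continuous, and the image of each nonempty open set contains a translate of some $L_n$. Hence the closed sets $f^{-1}(F+g)$ are nowhere dense.

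Fix a dense sequence $(p_i)_{i\in\omega}$ in $G$ with $p_0=0$, and let
\[L_{n,\alpha}=\big\{z\in\overline{B(2^{-n})}:\forall m\ \exists i\le\alpha_m\ \ d(z,p_i)\le2^{-m}\big\}.\]
These sets are nonempty and compact, they increase with $\alpha$, and every compact subset of $\overline{B(2^{-n})}$ lies in some $L_{n,\alpha}$. The relation $z\in L_{n,\alpha}$ is closed, so $\alpha\mapsto L_{n,\alpha}$ is Borel by \cite[Theorem 28.8]{Ke}. Therefore the sets
\[D^n=\{(F,\alpha)\in\cF(G)\times\omega^\omega:L_{n,\alpha}+g\subseteq F\text{ for some }g\}\]
are analytic. Condition \eqref{small} says that none of the sections $D^n_F$ is cofinal. By Claim~\ref{cofinal}, $\FHM(G)$ is a countable intersection of $\Del$ sets, and so it is $\Del$.
\end{proof}

\section{Open questions}

After Theorems~\ref{main} and~\ref{sharp}, what is left of Question~\ref{que} is to locate the boundary between the two kinds of groups.

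\begin{question}
For which abelian Polish groups $G$ is $\FHN(G)$ a $\Sig$-complete set? Does every such group have a decoding system?
\end{question}

The proof of part (2) of Theorem~\ref{sharp} uses that a closed set with empty interior is meager. It says nothing about $G_\delta$ sets, the level at which the example of \cite{ENPV} appears.

\begin{question}
Is there an abelian Polish group in which the codes of $G_\delta$ Haar meager sets form a $\Sig$-complete set?
\end{question}

In a non-abelian group a witness has to vanish on all two-sided translates. Conjugation may disturb all the marks of our code at once, so the counting in Claim~\ref{clean} is not available.

\begin{question}
What is the complexity of the family of closed Haar null sets in the homeomorphism group of $[0,1]$, or in the unitary group of $\ell^2$?
\end{question}

\end{document}
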